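# Sup-norm Rates and Limit Distributions of Spline Estimators in Functional ANOVA Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spline maximum likelihood estimate of a function made of main effects and low-order interactions. Its $L_2$ rate is classical. Its pointwise and uniform theory has lacked one ingredient, a sup-norm bound for the orthogonal projection onto a sum of spline spaces. We prove this bound for every family of interactions and every design density bounded away from zero and infinity. The bound holds for the empirical projection when the dimension is at most $n^{1-\epsilon}$, and this condition cannot be relaxed in general. In generalized regression, density estimation and hazard regression, the estimate then attains the rate $(\log n/n)^{p/(2p+d_*)}$ in the supremum norm for every smoothness $p>0$, where $d_*$ is the highest order of interaction. We also derive its asymptotic bias, its normal limit, an oracle property and simultaneous confidence bands. No second smoothing step is needed.

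*Key Words:* Additive model; B-spline; Confidence band; Functional ANOVA; Lebesgue constant; Sumspace projection

## 1 Introduction

We study the spline estimation of a function on $[0,1]^d$ with the functional ANOVA structure
$$\eta(x)=\sum_{r\in\mathcal R}\eta_r(x_r).\tag{1}$$
Here $\mathcal R$ is a known family of subsets of $\{1,\dots,d\}$, closed under taking subsets, and $x_r=(x_j)_{j\in r}$. Let $d_*\ge1$ be the largest size of a set in $\mathcal R$. If $\eta$ is a regression function on a link scale, then $d_*=1$ gives the generalized additive model and $d_*\geq2$ adds interactions. If $\eta$ is a log density, (1) describes a Markov random field. If $\eta$ is a log hazard and $d_*=1$, it is the additive Cox model.

The classical estimate replaces each $\eta_r$ by a tensor product spline and maximizes the likelihood once. Stone (1985, 1986, 1994), Kooperberg, Stone & Truong (1995) and Huang (1998, 2001) proved the $L_2$ rate $n^{-p/(2p+d_*)}$ for $p$-smooth components, assuming $p>d_*/2$ when the criterion is not quadratic. These results give neither a limit distribution at a point nor the optimal uniform rate.

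Such a local theory is available for saturated models; see Stone (1990), Zhou, Shen & Wolfe (1998), Huang (2003), Belloni et al. (2015), Chen & Christensen (2015) and Cattaneo, Feng & Shigida (2024). Huang (2003) showed that control of the bias rests on the sup-norm boundedness of the least squares projection. The known proofs use a banded Gram matrix. Under (1) the matrix is not banded, because a basis function of one term overlaps a growing number of basis functions of another. For additive models Huang gave only a preliminary analysis.

This gap motivated the two-stage estimators of Horowitz & Mammen (2004), Wang & Yang (2007) and Liu, Yang & Härdle (2013). Smooth backfitting also has a local theory (Mammen, Linton & Nielsen, 1999; Yu, Park & Mammen, 2008), and Yoshida & Naito (2014) give pointwise limits for penalized additive splines. These works treat main effects under stronger smoothness conditions. To our knowledge, the problem has remained open for the classical estimate in the general model (1).

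Our starting point is an idea of Cheng & Wang (2011), who fit several nuisance functions jointly by B-splines in a transformation model for current status data. They project a score onto a nonorthogonal sumspace. The normal equations express each component of the projection as a conditional average of the others, and this turns an $L_2$ bound into pointwise regularity. A related argument is used in smooth backfitting. We apply the idea to the normal equations of the spline fit itself. It yields the following results.

1. The population projection onto the sum of the spline spaces is bounded in the supremum norm, with no smoothness of the design density. The empirical projection is bounded if the dimension is at most $n^{1-\epsilon}$. For a single tensor product space, dimension $o(n/\log n)$ is known to suffice. We show that it does not suffice for a sum.
2. The unconstrained spline estimate attains the optimal uniform and $L_2$ rates for every $p>0$.
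3. The estimate has a uniform linear expansion. From it we obtain the asymptotic bias, a normal limit, an oracle property and confidence bands.

Two obstacles arise. Interactions share coordinates, so a conditional average does not integrate out a whole component. We handle this by induction on the shared coordinates, with exponential weights in the manner of Combes & Thomas (1973). Also, for $p<d_*/2$ an empirical conditional average may use far fewer points than the other components have coefficients. We handle this by a truncation scheme of the type introduced by De Giorgi (1957).

Section 2 sets up the estimate. Section 3 gives the stability theorem and the rates, Section 4 the limit distribution, and Section 5 the variance estimate and the bands. All proofs are in the appendix.

## 2 Functional ANOVA B-spline Estimation

### 2.1 Assumptions

The data $O_1,\dots,O_n$ are independent copies of $O$, and $\mathbb P_n$ is their empirical mean. We write $\|\cdot\|_q$ for the Lebesgue $L_q$ norm on $[0,1]^d$, $\|\cdot\|_\infty$ for the supremum norm, and $\mu(u)=\int u\,d\mu$. The constants hidden in $\lesssim$ and $\asymp$ depend only on $d$ and on the fixed numbers $\kappa\in(0,1)$, $m$ and $\epsilon$ below.

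Let $I_j$ denote integration over $x_j$. The components of a bounded function $g$ are
$$g_r=\prod_{j\in r}(1-I_j)\prod_{j\notin r}I_j\,g .$$
They are orthogonal, and $\|g_r\|_\infty\le2^d\|g\|_\infty$. The terms in (1) are normalized in this way.

Let $\ell(g;O)$ be a log-likelihood or another criterion, with derivatives $\dot\ell_g$ and $\ddot\ell_g$ in $g$. We assume that $\eta$ is bounded and use the following conditions.

**M1.** Each observation determines a measure $\nu_O$ on $[0,1]^d$ of mass at most one. The measure $E\nu_O$ has a density with values in $[\kappa,1/\kappa]$.

**M2.** The map $g\mapsto\ell(g;O)$ is concave. For $\|g-\eta\|_\infty\le1$ it is twice differentiable, and
$$-\ddot\ell_g[u,v]=\int u(x)v(x)\,w_O(x,g(x))\,\nu_O(dx).$$
For $|a-\eta(x)|\le1$, the weight $w_O(x,a)$ lies in $[\kappa,1/\kappa]$ and is $\kappa^{-1}$-Lipschitz in $a$.

**M3.** For bounded $u$ of the form (1), the score $s_O[u]=\dot\ell_\eta[u]$ satisfies $Es_O[u]=0$, $Es_O[u]^2\le\|u\|_2^2/\kappa$ and $|s_O[u]|\le\zeta_O\|u\|_\infty$, where $Ee^{\kappa\zeta_O}\le2$.

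**M4.** For the same $u$, $Es_O[u]^2\ge\kappa\inf_{a\in\mathbb R}\|u-a\|_2^2$.

Condition M4 is used only for limit distributions. The conditions hold, for small enough $\kappa$, in three standard settings.

**F1.** *Generalized regression.* Take $\ell=q(Y,g(X))$ and $\nu_O=\delta_X$, where $X$ has a density bounded away from zero and infinity. This covers least squares, logistic, probit and Poisson regression. The residual $\dot q(Y,\eta(X))$ must be subexponential, with conditional second moment bounded away from zero and infinity. By M3, $\eta$ may be the best approximation of the form (1) in a misspecified model.

**F2.** *Density estimation.* Let $X$ have density $e^\eta$. Take $\ell=g(X)-\int e^g$, with $\nu_O$ equal to Lebesgue measure.

**F3.** *Hazard regression.* We observe a follow-up time $U\le1$, a failure indicator $\Delta$ and covariates $Z$, with censoring independent of failure given $Z$. Take $\ell=\Delta g(U,Z)-\int_0^Ue^{g(t,Z)}dt$ and $\nu_O=1\{t\le U\}dt\otimes\delta_Z$. The density of $Z$ must be bounded away from zero and infinity, and $P(U=1\mid Z)$ away from zero.

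### 2.2 B-spline Estimation Framework

**P1.** For each $j$, $S_j$ is a spline space on $[0,1]$ of order $m_j\le m$ and dimension $k_j$. Its interior knots are simple, and the ratio of any two knot spacings is at most $1/\kappa$.

Let $S_r=\bigotimes_{j\in r}S_j$, viewed as a space of functions on $[0,1]^d$. It has dimension $K_r=\prod_{j\in r}k_j$ and a B-spline basis $B_\lambda$, $\lambda\in\Lambda_r=\prod_{j\in r}\{1,\dots,k_j\}$. The space $S_\emptyset$ consists of the constants. Put
$$G=\sum_{r\in\mathcal R}S_r,\qquad K=\max_{r\in\mathcal R}K_r\asymp\dim G .$$

**P2.** $K\le n^{1-\epsilon}$ for some fixed $\epsilon>0$.

The spline estimate is
$$\widehat\eta=\arg\max_{g\in G}\mathbb P_n\ell(g;O),\tag{2}$$
with no constraint on the size of $g$. Its error will be measured by
$$\rho_n=\inf_{g\in G}\|g-\eta\|_\infty,\qquad\delta_n=(K\log n/n)^{1/2}.$$

## 3 Stability and Rates of Convergence

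For a measure $\mu$, let $\Pi_\mu\varphi$ minimize $\mu((\varphi-g)^2)$ over $g\in G$. Set $\|\Pi_\mu\|=\sup\{\|\Pi_\mu\varphi\|_\infty:\|\varphi\|_\infty\le1\}$, with the value $\infty$ if the minimizer is not unique. Let $\mu_n=\mathbb P_n\nu_O$.

**Theorem 1.** *Suppose that Condition P1 holds.*

*(i) If $\mu$ has a density with values in $[\kappa,1/\kappa]$, then $\|\Pi_\mu\|\lesssim1$.*

*(ii) Assume M1 and P2. With probability tending to one, $\|\Pi_\mu\|\lesssim1$ simultaneously for all measures $\mu$ with $\kappa\mu_n\le\mu\le\mu_n/\kappa$.*

*(iii) Assume M1 with $\nu_O=\delta_X$. Let all $k_j$ equal $k$, and let $\mathcal R$ contain at least two sets of size $d_*$. With probability tending to one,*
$$\|\Pi_{\mu_n}\|\gtrsim\frac{\log k}{\log(n/K+\log n)}.$$
*In this case $\|\Pi_{\mu_n}\|=O_P(1)$ if and only if $\limsup\log K/\log n<1$.*

The weights in (ii) may depend on the data. This lets us pass from least squares to nonlinear criteria without assuming $K^2=o(n)$.

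**Theorem 2.** *Suppose that Conditions M1–M3 and P1–P2 hold and that $\rho_n\to0$. With probability tending to one the maximizer (2) exists and is unique. Moreover,*
$$\|\widehat\eta-\eta\|_\infty=O_P(\delta_n+\rho_n),\qquad\|\widehat\eta-\eta\|_2=O_P\big(\sqrt{K/n}+\rho_n\big).\tag{3}$$
*The same bounds hold for each $\widehat\eta_r-\eta_r$.*

Suppose that the components are Hölder of order $p$, with $0<p\le\min_jm_j$. Then $\rho_n=O(\max_jk_j^{-p})$ (Schumaker, 2007, Ch. 12). The choice $k_j\asymp(n/\log n)^{1/(2p+d_*)}$ satisfies P2 and gives
$$\|\widehat\eta-\eta\|_\infty=O_P\big((\log n/n)^{p/(2p+d_*)}\big).$$
The choice $k_j\asymp n^{1/(2p+d_*)}$ gives the $L_2$ rate $n^{-p/(2p+d_*)}$, now for every $p>0$. In regression both rates are minimax, because they are minimax in a saturated $d_*$-dimensional submodel (Stone, 1982).

**Remark 1.** The bounds depend on the model only through $\kappa$, so $\eta$ may change with $n$. With $m_j=1$ and $\rho_n=0$, Theorem 2 bounds the largest error in a multi-way fixed effects model observed at random cells. The effects may overlap, and most cells of the table may be empty.

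## 4 Weak Convergence of the Spline Estimate

Define the information forms
$$H_O(u,v)=-\ddot\ell_\eta[u,v],\qquad H(u,v)=EH_O(u,v)=\int uv\,h\,dx .$$
By M1 and M2, $\kappa^2\le h\le\kappa^{-2}$. Let $\eta_n$ be the $H$-orthogonal projection of $\eta$ onto $G$. Define $\xi_O\in G$ by $H(\xi_O,u)=s_O[u]$ for all $u\in G$. Let $\Pi$ be the Lebesgue projection onto $S_{\{1,\dots,d\}}$. It commutes with each $I_j$, so $\Pi\eta\in G$ and $(\Pi\eta)_r=\Pi\eta_r$.

We consider two kinds of functional:

- $T_xg=g(x)$, for which we put $K_T=K$;
- $T_xg=g_r(x_r)$ for a fixed nonempty $r\in\mathcal R$, for which we put $K_T=K_r$.

Let $u_x\in G$ satisfy $H(u_x,g)=T_xg$ for all $g\in G$, and let $\sigma^2(x)=Es_O[u_x]^2$. The oracle estimate $\widehat\eta^{\,o}$ of the term $r$ maximizes $\mathbb P_n\ell(\eta-\eta_r+g;O)$ over $g\in S_r$. It uses the true values of all other components.

**Theorem 3.** *Suppose that the conditions of Theorem 2 hold.*

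*(i) We have $\|\eta_n-\eta\|_\infty\lesssim\rho_n$ and*
$$\|\widehat\eta-\eta_n-\mathbb P_n\xi_O\|_\infty=O_P(\delta_n^2+\rho_n^2).\tag{4}$$
*If $h$ is a fixed continuous function and $\min_jk_j\to\infty$, then $\|\eta_n-\Pi\eta\|_\infty=o(\rho_n)$.*

*(ii) Assume also M4, $\min_jk_j\to\infty$ and $\delta_n^2+\rho_n^2=o(\sqrt{K_T/n})$. Then $\sigma^2(x)\asymp K_T$ uniformly in $x$, and for each $x$*
$$\sqrt n\,(T_x\widehat\eta-T_x\eta_n)/\sigma(x)\overset{d}{\longrightarrow}N(0,1).\tag{5}$$

*(iii) In the setting of (ii), let $T_xg=g_r(x_r)$ for a maximal set $r$ of $\mathcal R$. If $h$ is a fixed continuous function and $\rho_n=O(\sqrt{K_r/n})$, then $T_x\widehat\eta-T_x\widehat\eta^{\,o}=o_P(\sqrt{K_r/n})$.*

For $k_j\asymp n^{1/(2p+d_*)}$, the rate conditions hold for every $p>0$, both for $\eta(x)$ and for the components of order $d_*$. If $h$ is continuous, the asymptotic bias of such a component is $\Pi\eta_r-\eta_r$. This bias depends neither on the design nor on the other components. For main effects it is the familiar univariate spline bias; see Zhou, Shen & Wolfe (1998). If $\rho_n=o(\sqrt{K_T/n})$, then (5) can be centered at $T_x\eta$ without any continuity of $h$.

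## 5 B-spline Estimate of the Asymptotic Variance

The variance is estimated by the parametric sandwich formula. Let
$$\widehat H(u,v)=-\mathbb P_n\ddot\ell_{\widehat\eta}[u,v],\qquad\widehat V(u,v)=\mathbb P_n\dot\ell_{\widehat\eta}[u]\dot\ell_{\widehat\eta}[v].$$
Define $\widehat u_x\in G$ by $\widehat H(\widehat u_x,g)=T_xg$ for $g\in G$, and put $\widehat\sigma^2(x)=\widehat V(\widehat u_x,\widehat u_x)$. Given the data, let $\widehat{\mathbb W}$ be a centered Gaussian process with covariance $\widehat V(\widehat u_x,\widehat u_{x'})/(\widehat\sigma(x)\widehat\sigma(x'))$. Let $\widehat q$ be the $1-\gamma$ quantile of $\sup_x|\widehat{\mathbb W}(x)|$.

**Theorem 4.** *Under the conditions of Theorem 3(ii), $\sup_x|\widehat\sigma(x)/\sigma(x)-1|\to0$ in probability. If also $\delta_n^2+\rho_n=o(\sqrt{K_T/(n\log n)})$, then*
$$P\big(|T_x\widehat\eta-T_x\eta|\le\widehat q\,\widehat\sigma(x)/\sqrt n\ \text{ for all }x\in[0,1]^d\big)\to1-\gamma .$$

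**Remark 2.** Condition M2 excludes nonsmooth losses. It also excludes criteria with a nonlocal Hessian, such as the partial likelihood. We make no claim for these, or for data-driven knots.

## Appendix

### Some useful Lemmas

We regard the sets $\Lambda_r$ as disjoint. Write $\lambda\sim\lambda'$ if the two indices differ by less than $m$ in every coordinate that they share. For a linear functional $F$ on $G$, put
$$\|F\|_*=\max_{r\in\mathcal R}\max_{\lambda\in\Lambda_r}K_r|F[B_\lambda]| .$$
The root mean square of a vector is denoted by $\operatorname{rms}$. Lemma 1 collects standard facts (DeVore & Lorentz, 1993, Ch. 5), applied in each coordinate.

**Lemma 1.** *Under P1, the $B_\lambda$, $\lambda\in\Lambda_r$, are nonnegative, sum to one, and satisfy $\int B_\lambda\asymp1/K_r$. For $\lambda'\in\Lambda_{r'}$, we have $B_\lambda B_{\lambda'}=0$ unless $\lambda\sim\lambda'$, and $\int B_\lambda B_{\lambda'}\lesssim1/K_{r\cup r'}$. Moreover,*
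$$\Big\|\sum_{\lambda\in\Lambda_r}c_\lambda B_\lambda\Big\|_2\asymp\operatorname{rms}(c),\qquad\Big\|\sum_{\lambda\in\Lambda_r}c_\lambda B_\lambda\Big\|_\infty\asymp\max_\lambda|c_\lambda| .$$

In particular, every $g\in G$ satisfies $g_r\in S_r$ and
$$\|g_r\|_\infty^2\lesssim K_r\|g\|_2^2 .\tag{A.1}$$
The next lemma is the main step. It is deterministic.

**Lemma 2.** *Assume P1. There are constants $c,C>0$ with the following property. Let $\kappa\le f\le1/\kappa$, let $L\geq1$ be an integer, and let $\mu$ be a measure such that*
$$\Big|\mu(uv)-\int uvf\Big|\le\delta\|u\|_2\|v\|_2\quad\text{for all }u,v\in G,\qquad\text{where }\delta\le cK^{-1/(2L)}.\tag{A.2}$$
*Then, for every measurable $w$ with $\kappa\le w\le1/\kappa$ and every $g\in G$,*
$$\|g\|_\infty\le C^L\max_{r\in\mathcal R}\max_{\lambda\in\Lambda_r}K_r|\mu(wgB_\lambda)| .$$

**Proof:** Take $c\le\kappa/2$, so that $\mu(u^2)\asymp\|u\|_2^2$ on $G$. For $\lambda\in\Lambda_r$, the spline $\sum_{\lambda'\in\Lambda_r,\lambda'\sim\lambda}B_{\lambda'}$ equals one wherever $B_\lambda>0$. Integrating its square gives
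$$\mu(B_\lambda)\lesssim1/K_r .\tag{A.3}$$
Let $b$ denote the maximum in the statement, and write $g_r=\sum_{\lambda\in\Lambda_r}c_\lambda B_\lambda$. For $A\in\mathcal R$ and $\alpha\in\Lambda_A$, define the local mean square
$$y_\alpha=\sum_{r\in\mathcal R,\ r\supseteq A}\frac{K_A}{K_r}\sum_{\lambda\in\Lambda_r:\ \lambda_A=\alpha}c_\lambda^2 .$$
Note that $c_\alpha^2\le y_\alpha$.

*Step 1: localized normal equations.* Fix $A\in\mathcal R$ and $\alpha_0\in\Lambda_A$. Put $\omega_\alpha=\exp(-\theta|\alpha-\alpha_0|_1)$ for $\alpha\in\Lambda_A$, where $\theta\in(0,1]$ will be chosen. For $i=0,1,2$ let
$$v_i=\sum_{r\supseteq A}\sum_{\lambda\in\Lambda_r}\omega_{\lambda_A}^i\,c_\lambda B_\lambda,\qquad\bar v=\sum_{r\supseteq A}\sum_{\lambda\in\Lambda_r}\omega_{\lambda_A}|c_\lambda|B_\lambda,\qquad Y=\frac1{K_A}\sum_\alpha\omega_\alpha^2y_\alpha .$$
All sums over $r$ run through $\mathcal R$, so these functions belong to $G$.

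For $j\in r\setminus A$ we have $I_jg_r=0$. The weight $\omega_{\lambda_A}$ does not depend on $\lambda_j$, so $I_j$ also annihilates the $r$-th term of $v_1$. The terms of $v_1$ are therefore orthogonal, and Lemma 1 gives
$$\mu(v_1^2)\asymp Y,\qquad\mu(\bar v^2)\lesssim Y,$$
with constants independent of $\theta$.

If two basis functions in these sums overlap, the ratio of their weights is $1+O(\theta)$. Hence $|v_2v_0-v_1^2|\lesssim\theta\bar v^2$ pointwise. We now fix $\theta$ as a small enough constant and obtain
$$Y\lesssim\mu(wv_2v_0)=\mu(wv_2g)-\sum_{r\not\supseteq A}\mu(wv_2g_r).\tag{A.4}$$
Since $\sum_\alpha\omega_\alpha^2\lesssim1$, the Cauchy–Schwarz inequality gives
$$|\mu(wv_2g)|\le b\sum_{r\supseteq A}\frac1{K_r}\sum_{\lambda\in\Lambda_r}\omega_{\lambda_A}^2|c_\lambda|\lesssim b\,(Y/K_A)^{1/2}.$$

Put $W=\sum_\alpha\omega_\alpha^2B_\alpha$ and $Q_r=\sum_{\lambda\in\Lambda_r}c_\lambda^2B_\lambda$. At any point, the weights of the nonvanishing $B_\alpha$ are comparable, so $|v_2|\lesssim\bar vW^{1/2}$. Jensen's inequality gives $g_r^2\le Q_r$. Thus
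$$|\mu(wv_2g_r)|\lesssim Y^{1/2}\mu(WQ_r)^{1/2}.$$
Inserting these bounds in (A.4) and using $y_{\alpha_0}\le K_AY$, we get
$$y_{\alpha_0}\lesssim b^2+\sum_{\alpha\in\Lambda_A}e^{-2\theta|\alpha-\alpha_0|_1}\sum_{r\not\supseteq A}K_A\,\mu(B_\alpha Q_r).\tag{A.5}$$

*Step 2: averaging out the other components.* For $t\ge0$ let
$$Q_r^t=\sum_{\lambda\in\Lambda_r}(c_\lambda^2-t)_+B_\lambda,\qquad D(t)=\max_{r\in\mathcal R}\operatorname{rms}\big((c_\lambda^2-t)_+:\lambda\in\Lambda_r\big).$$
Then $Q_r^t\le Q_r\le t+Q_r^t$. Define
$$z_\alpha^r=K_A\Big\{\mu(B_\alpha Q_r^t)-\int B_\alpha Q_r^tf\Big\}.$$
Apply (A.2) to $u=\sum_\alpha z_\alpha^rB_\alpha$ and $v=Q_r^t$. Its left side equals $\operatorname{rms}(z^r)^2$, so Lemma 1 yields
$$\operatorname{rms}(z^r)\lesssim\delta D(t).\tag{A.6}$$
Since $K_A/K_{A\cup r}=K_{A\cap r}/K_r$, Lemma 1 also gives
$$K_A\int B_\alpha Q_r\lesssim\sum_{\alpha'\in\Lambda_{A\cap r},\ \alpha'\sim\alpha}y_{\alpha'} .$$
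Together with (A.3), this shows that
$$K_A\,\mu(B_\alpha Q_r)\lesssim t+|z_\alpha^r|+\sum_{\alpha'\in\Lambda_{A\cap r},\ \alpha'\sim\alpha}y_{\alpha'} .\tag{A.7}$$

We claim that there is a constant $C_1\ge1$ such that, for each $A\in\mathcal R$ and $t\geq0$, some nonnegative vector $e$ on $\Lambda_A$ satisfies
$$y_\alpha\le C_1(b^2+t)+e_\alpha\quad(\alpha\in\Lambda_A),\qquad\operatorname{rms}(e)\le C_1\delta D(t).\tag{A.8}$$
The proof is by induction on $|A|$. For $A=\emptyset$, the sum over $r$ in (A.5) is empty. For general $A$, substitute (A.7) in (A.5). Since $r\not\supseteq A$, the set $A\cap r$ is strictly smaller than $A$, and the induction hypothesis applies to each $y_{\alpha'}$.

The exponential kernel and the sum over neighbors have bounded row and column sums. They are therefore bounded in both the maximum norm and the rms norm. Extending a vector from $\Lambda_{A\cap r}$ to $\Lambda_A$, by ignoring the extra indices, preserves its rms norm. With (A.6), this proves (A.8) after at most $d$ steps.

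*Step 3: truncation.* Since $c_\alpha^2\le y_\alpha$, (A.8) implies
$$D\big(C_1(b^2+t)\big)\le C_1\delta D(t)\qquad\text{for all }t\ge0 .$$
Let $t_0=0$ and $t_{i+1}=C_1(b^2+t_i)$. Then $t_L\le(2C_1)^Lb^2$ and $D(t_L)\le(C_1\delta)^L\max c_\lambda^2$. The maximum of at most $K$ nonnegative numbers is at most $K^{1/2}$ times their rms, so
$$\max c_\lambda^2\le t_L+K^{1/2}(C_1\delta)^L\max c_\lambda^2 .$$
If $c\le1/(2C_1)$, the last factor $K^{1/2}(C_1\delta)^L$ is at most $1/2$. Hence $\max c_\lambda^2\le2(2C_1)^Lb^2$. Finally, $\|g\|_\infty\le|\mathcal R|\max|c_\lambda|$. $\Box$

Taking Lebesgue measure, $\delta=0$ and $w=h$, with $\kappa^2$ in place of $\kappa$, gives
$$\|g\|_\infty\lesssim\|H(g,\cdot)\|_*\qquad(g\in G).\tag{A.9}$$
Below we write $s_i,H_i,\xi_i,\zeta_i$ for the values at $O_i$. We also put $H_n=\mathbb P_nH_O$ and $V(u,v)=Es_O[u]s_O[v]$.

**Lemma 3.** *Assume P1 and P2. Under M1, uniformly over $u,v\in G$ with $\|u\|_2=\|v\|_2=1$,*
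$$(\mu_n-E\mu_n)(uv)=O_P(\delta_n).$$
*Under M1–M3, in the same sense,*
$$(H_n-H)(u,v)=O_P(\delta_n),\qquad\mathbb P_ns_O[u]s_O[v]-V(u,v)=O_P(\delta_n\log n).$$
*Moreover, for every $J\subseteq\{1,\dots,n\}$ and every bounded nonrandom $\varphi$,*
$$E\Big\|\frac1n\sum_{i\in J}s_i\Big\|_*\lesssim\delta_n,\qquad E\Big\|\frac1n\sum_{i\in J}(H_i-H)(\varphi,\cdot)\Big\|_*\lesssim\delta_n\|\varphi\|_\infty .\tag{A.10}$$

**Proof:** Consider independent, identically distributed, positive semidefinite matrices of size at most $O(n)$. If their norm is at most $R\leq n/\log n$ and their mean is bounded, their average deviates from the mean by $O_P(\sqrt{R\log n/n})$ (Tropp, 2012, Theorem 1.4).

In an orthonormal basis of $G$, (A.1) gives $R\lesssim K$ for the first two forms. For the third, truncate at $\zeta_O\le C\log n$ with $C$ large. With probability tending to one no summand changes, the mean changes by $O(1/n)$, and $R\lesssim K\log^2n$.

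For independent centered vectors $Z_i\in\mathbb R^N$, $N\ge2$, Lemma 8 of Chernozhukov, Chetverikov & Kato (2015) states that
$$E\max_j\Big|\sum_iZ_{ij}\Big|\lesssim\Big(\log N\max_j\sum_iEZ_{ij}^2\Big)^{1/2}+\Big(E\max_{i,j}Z_{ij}^2\Big)^{1/2}\log N .$$
The variables $K_rs_i[B_\lambda]$ have variance $O(K)$ and are bounded by $K\zeta_i$. The variables $K_r(H_i-H)(\varphi,B_\lambda)$ have variance $O(K\|\varphi\|_\infty^2)$ and are $O(K\|\varphi\|_\infty)$. Since $K\log^2n/n\lesssim\delta_n$, (A.10) follows. $\Box$

Let $\mathcal E_n$ be the event that $\mu_n$ satisfies (A.2) with $L=\lceil2/\epsilon\rceil$ and with $f$ the density of $E\nu_O$. Since $K^{-1/(2L)}\ge n^{-\epsilon/4}$ and $\delta_n=o(n^{-\epsilon/4})$, Lemma 3 gives $P(\mathcal E_n)\to1$.

**Lemma 4.** *Assume M1–M4, P1 and $\min_jk_j\to\infty$. For large $n$, uniformly in $x$,*
$$\sigma^2(x)\asymp\|u_x\|_2^2\asymp K_T,\qquad\|u_x\|_\infty\lesssim K_T .$$

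**Proof:** We have $H(u_x,u_x)=\sup_{g\in G}(T_xg)^2/H(g,g)$, which is $O(K_T)$ by (A.1).

For the lower bound, let $r$ be the set defining $T_x$, or a set with $K_r=K$ if $T_xg=g(x)$. For $j\in r$, choose a univariate B-spline $b_j$ with $b_j(x_j)\ge1/m$. The function $g=\prod_{j\in r}(b_j-\int b_j)$ satisfies $g=g_r$, $T_xg\gtrsim1$ and $\|g\|_2^2\lesssim1/K_T$. Hence $\|u_x\|_2^2\asymp K_T$.

By M3 and M4,
$$\|u_x\|_2^2\gtrsim\sigma^2(x)\gtrsim H(u_x,u_x)-(T_x1)^2/H(1,1),$$
and the subtracted term is bounded.

Finally, (A.9) gives $\|u_x\|_\infty\lesssim\|T_x\|_*$. For $T_xg=g(x)$ this is at most $K$. For the component $r$ and $\lambda\in\Lambda_{r'}$, the value $T_xB_\lambda$ is zero if $r'\not\supseteq r$, and is $O(1/K_{r'\setminus r})$ otherwise. Thus $\|T_x\|_*\lesssim K_r$. $\Box$

### Proof of Theorem 1

For (i) and (ii), write $\mu=w\mu'$, where $\mu'$ is Lebesgue measure or $\mu_n$ and $\kappa\le w\le1/\kappa$. In case (ii) we work on $\mathcal E_n$. The projection $g=\Pi_\mu\varphi$ is unique and satisfies $\mu(gB_\lambda)=\mu(\varphi B_\lambda)$. By (A.3), $K_r|\mu(\varphi B_\lambda)|\lesssim\|\varphi\|_\infty$. Lemma 2 gives the result.

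For (iii), we may assume that $2\le k$ and $K\le n$, and that the projection is unique. Let $r\ne r'$ have size $d_*$. Form a bipartite graph on $\Lambda_r\cup\Lambda_{r'}$ by joining $\lambda$ and $\lambda'$ when $B_\lambda(X_i)B_{\lambda'}(X_i)>0$ for some $i$. By Bernstein's inequality, with probability tending to one, the support of each of these basis functions contains $O(n/K+\log n)$ observations. All degrees are then at most some $M\asymp n/K+\log n$.

Fix $\lambda_0\in\Lambda_r$, and let $N$ be the largest integer with $(M+1)^N<k$. At least $k$ indices in $\Lambda_{r'}$ agree with $\lambda_0$ on $r\cap r'$. Fewer than $k$ vertices lie within graph distance $N$ of $\lambda_0$. So one of those indices, say $\lambda_0'$, is at distance more than $N$.

Let $\phi(\lambda)=\min\{\operatorname{dist}(\lambda,\lambda_0),N\}$ and
$$g=\sum_{\lambda\in\Lambda_r}\phi(\lambda)B_\lambda-\sum_{\lambda'\in\Lambda_{r'}}\phi(\lambda')B_{\lambda'}=\sum_{\lambda,\lambda'}\{\phi(\lambda)-\phi(\lambda')\}B_\lambda B_{\lambda'} .$$
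The second expression shows that $|g(X_i)|\le1$ for all $i$. Thus $g$ is the empirical projection of its own truncation to $[-1,1]$.

In the B-spline basis of $S_{r\cup r'}$, the coefficient of $g$ at an index $\beta$ is $\phi(\beta_r)-\phi(\beta_{r'})$. At the index that combines $\lambda_0$ and $\lambda_0'$ it equals $-N$. Lemma 1 gives $\|\Pi_{\mu_n}\|\gtrsim N$. Since also $\|\Pi_{\mu_n}\|\ge1$, the lower bound follows. It diverges along any subsequence with $\log K/\log n\to1$. Part (ii) gives the converse. $\Box$

### Proof of Theorem 2

Choose $g^*\in G$ with $\|g^*-\eta\|_\infty=\rho_n$. Let $\Psi(g)$ be the functional $\mathbb P_n\dot\ell_g$ on $G$. We work on $\mathcal E_n$. By M2,
$$|\Psi(g^*)[u]-\mathbb P_ns_O[u]|\lesssim\rho_n\,\mu_n(|u|).$$
Together with (A.3) and (A.10), this gives $\|\Psi(g^*)\|_*=O_P(\delta_n+\rho_n)$.

On the open set $\mathcal U=\{g\in G:\|g-\eta\|_\infty<1\}$, the derivative of $\Psi$ is $-H_g$, where $H_g(u,v)=\mu_n(w_guv)$ for some weight $\kappa\le w_g\le1/\kappa$. The form $H_g$ is positive definite on $G$ and Lipschitz in $g$. Consider the differential equation
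$$H_{g_\tau}(\dot g_\tau,\cdot)=\Psi(g^*),\qquad g_0=g^* .$$
As long as $g_\tau\in\mathcal U$, Lemma 2 gives $\|\dot g_\tau\|_\infty\lesssim\|\Psi(g^*)\|_*=o_P(1)$. With probability tending to one, the solution therefore stays in a compact subset of $\mathcal U$ for $\tau\in[0,1]$.

Along the solution, $\Psi(g_\tau)=(1-\tau)\Psi(g^*)$, so $\Psi(g_1)=0$. By concavity, $g_1$ maximizes the criterion. It is the only maximizer, because $H_{g_1}$ is positive definite. Integrating the bound on $\dot g_\tau$ proves the first part of (3).

Next let $S=\sup\{\mathbb P_ns_O[u]:u\in G,\ \|u\|_2\le1\}$. Expanding in an orthonormal basis and using M3 gives $ES^2\lesssim K/n$. Also,
$$\|\dot g_\tau\|_2^2\lesssim H_{g_\tau}(\dot g_\tau,\dot g_\tau)=\Psi(g^*)[\dot g_\tau]\lesssim(S+\rho_n)\|\dot g_\tau\|_2 .$$
This proves the second part of (3). The bounds for the components follow from the properties of $g\mapsto g_r$ in Section 2.1. $\Box$

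### Proof of Theorem 3

*Part (i).* Theorem 1(i) gives $\|\eta_n-\eta\|_\infty\lesssim\rho_n$. Put $\bar\xi=\mathbb P_n\xi_O$ and $R=\widehat\eta-\eta_n-\bar\xi$. By M2, the score equation is
$$0=\mathbb P_ns_O[u]-H_n(\widehat\eta-\eta,u)+O\big(\|\widehat\eta-\eta\|_\infty^2\,\mu_n(|u|)\big),\qquad u\in G .$$
By definition, $\mathbb P_ns_O[u]=H(\bar\xi+\eta_n-\eta,u)$. Lemma 2 and (A.3) therefore give
$$\|R\|_\infty\lesssim\|(H_n-H)(\bar\xi,\cdot)\|_*+\|(H_n-H)(\eta_n-\eta,\cdot)\|_*+\|\widehat\eta-\eta\|_\infty^2 .$$
The last two terms are $O_P(\delta_n^2+\rho_n^2)$ by (A.10) and Theorem 2.

The functional in the first term is $n^{-2}\sum_{i,j}(H_i-H)(\xi_j,\cdot)$. By (A.9), $\|\xi_i\|_\infty\lesssim K\zeta_i$. Using (A.3), the diagonal part has norm $O(K\max_i\zeta_i/n)=O_P(\delta_n^2)$.

The off-diagonal sum is four times the average, over all subsets $J$ of $\{1,\dots,n\}$, of the sum over $i\in J$ and $j\notin J$. For fixed $J$, condition on the observations outside $J$. Then (A.10) and (A.9) give
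$$E\Big\|\frac1n\sum_{i\in J}(H_i-H)\Big(\frac1n\sum_{j\notin J}\xi_j,\ \cdot\Big)\Big\|_*\lesssim\delta_n\,E\Big\|\frac1n\sum_{j\notin J}\xi_j\Big\|_\infty\lesssim\delta_n^2 .$$
This proves (4).

Now let $h$ be continuous and put $e=\eta-\Pi\eta$. The function $\Pi\eta$ is also the Lebesgue projection of $\eta$ onto $G$, so $\|e\|_\infty\lesssim\rho_n$. Fix $\lambda\in\Lambda_r$. Let $r^c$ be the complement of $r$, and let $x^\beta$ be a point in the support of $B_\beta$, as a function of its own coordinates. Put
$$\widetilde h=\sum_{\beta\in\Lambda_{r^c}}h(x^\lambda,x^\beta)B_\beta .$$
By uniform continuity, $|h-\widetilde h|=o(1)$ on the support of $B_\lambda$, uniformly in $\lambda$. The product $\widetilde hB_\lambda$ lies in $S_{\{1,\dots,d\}}$ and is thus orthogonal to $e$. Hence
$$H(\eta_n-\Pi\eta,B_\lambda)=\int e\,(h-\widetilde h)B_\lambda=o(\rho_n/K_r).$$
By (A.9), $\|\eta_n-\Pi\eta\|_\infty=o(\rho_n)$.

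*Part (ii).* We have $T_x\bar\xi=H(u_x,\bar\xi)=\mathbb P_ns_O[u_x]$. By (4) and Lemma 4, the left side of (5) equals $\sqrt n\,\mathbb P_ns_O[u_x]/\sigma(x)+o_P(1)$. The summands have mean zero and variance one, and
$$|s_O[u_x]|/\sigma(x)\lesssim\zeta_O\sqrt K .\tag{A.11}$$
The Lindeberg condition follows from P2 and the exponential moment of $\zeta_O$.

*Part (iii).* The oracle problem satisfies our conditions with the family of all subsets of $r$, with the same $H$ and $s_O$, and with approximation error $O(\rho_n)$. Let $u_x^o\in S_r$ be its representer. Both estimates are centered at $\Pi\eta_r(x_r)$ up to $o(\rho_n)$, so part (i) gives
$$T_x\widehat\eta-T_x\widehat\eta^{\,o}=\mathbb P_ns_O[u_x-u_x^o]+o_P(\sqrt{K_r/n}).$$
By M3, it suffices to show that $\|u_x-u_x^o\|_2^2=o(K_r)$.

For $\|\varphi\|_\infty\le1$, the number $H(u_x^o,\varphi)$ equals $T_x$ applied to the $H$-projection of $\varphi$ onto $S_r$. It is bounded by Theorem 1(i). Hence $\|u_x^o\|_1\lesssim1$.

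For $g\in G$,
$$H(u_x-u_x^o,g)=-\sum_{r'\not\subseteq r}H(u_x^o,g_{r'}).$$
Lemma 1 and the Cauchy–Schwarz inequality give $\sup_{x_r}\int|g_{r'}|\,dx_{r^c}\lesssim K_{r\cap r'}^{1/2}\|g\|_2$. Since $r$ is maximal, $r\cap r'$ is a proper subset of $r$ for each $r'$ in the sum. Thus $K_{r\cap r'}\le K_r/\min_jk_j$. Taking $g=u_x-u_x^o$ yields $\|u_x-u_x^o\|_2^2\lesssim K_r/\min_jk_j$. $\Box$

### Proof of Theorem 4

The assumptions imply $\rho_n+\delta_n\log n=O(n^{-\epsilon/4})$. By M2, on $\mathcal E_n$,
$$|(\widehat H-H_n)(u,v)|\lesssim\|\widehat\eta-\eta\|_\infty\|u\|_2\|v\|_2,\qquad\mathbb P_n(\dot\ell_{\widehat\eta}[u]-s_O[u])^2\lesssim\|\widehat\eta-\eta\|_\infty^2\|u\|_2^2 .$$
By Lemma 3 and Theorem 2, both $\widehat H-H$ and $\widehat V-V$ have operator norm $O_P(n^{-\epsilon/4})$ on $G$. Hence $\sup_x\|\widehat u_x-u_x\|_2/\|u_x\|_2=O_P(n^{-\epsilon/4})$. Lemma 4 then gives
$$\sup_{x,x'}|\widehat V(\widehat u_x,\widehat u_{x'})-V(u_x,u_{x'})|=O_P(n^{-\epsilon/4}K_T).\tag{A.12}$$
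This proves the first claim.

Let $Z(x)=\sqrt n\,\mathbb P_ns_O[u_x]/\sigma(x)$, and let $\mathbb W$ be the centered Gaussian process with the same covariance. The functional $T_x$ depends on $x$ only through coordinates with $k_j\le K\le n$. On each cell of the corresponding knot grid, $x\mapsto T_x$ is $n^{O(1)}$-Lipschitz in the dual norm of $(G,\|\cdot\|_2)$. The maps $x\mapsto u_x/\sigma(x)$ and $x\mapsto\widehat u_x/\widehat\sigma(x)$ are then $n^{O(1)}$-Lipschitz in $L_2$, the second with probability tending to one.

Each of $Z$, $\mathbb W$ and $\widehat{\mathbb W}$ is obtained by applying a random linear functional of norm $O_P(\sqrt K)$ to one of these maps. So there is a nonrandom set $\mathcal N$ of $n^{O(1)}$ points on which the suprema of $|Z|$, $|\mathbb W|$ and $|\widehat{\mathbb W}|$ are attained up to $O_P(1/n)$.

We use three results of Chernozhukov, Chetverikov & Kato (2017, Proposition 2.1, Remark 4.1 and Lemma A.1). They concern the maximum absolute coordinate of a centered vector in $\mathbb R^N$ with unit variances.

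(a) Consider a normalized sum of $n$ independent copies of a vector $X$ with $E|X_j|^{2+i}\le B^i$ for $i=1,2$ and $Ee^{|X_j|/B}\le2$. Its maximum is within $O(\{B^2\log^7(Nn)/n\}^{1/6})$ of the Gaussian analogue in Kolmogorov distance.

(b) If two Gaussian covariance matrices differ entrywise by at most $a$, the two maxima are within $O(a^{1/3}\log^{2/3}(2N))$ in Kolmogorov distance.

(c) A Gaussian maximum falls in a given interval of length $a$ with probability $O(a\sqrt{\log(2N)})$.

By (A.11) and truncation of $\zeta_O$ at a multiple of $\log n$, (a) applies to $Z$ on $\mathcal N$ with $B\asymp\sqrt K\log n$. Its bound tends to zero by P2. In particular, $\sup_x|Z(x)|=O_P(\sqrt{\log n})$. By Theorem 3(i), (A.12) and the assumed rates,
$$\sup_x\frac{\sqrt n\,|T_x\widehat\eta-T_x\eta|}{\widehat\sigma(x)}=\max_{\mathcal N}|Z|+o_P\big((\log n)^{-1/2}\big).$$
By (a) and (c), the distribution function of this statistic is uniformly within $o(1)$ of that of $\max_{\mathcal N}|\mathbb W|$. By (A.12), (b) and (c), the conditional distribution function of $\sup_x|\widehat{\mathbb W}(x)|$ is uniformly within $o_P(1)$ of the same continuous function. The coverage probability therefore tends to $1-\gamma$. $\Box$
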